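\documentclass[doublecol]{epl2}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ind}{\mathbf{1}}

\title{Infinitely slow, irreversible, isothermal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Gavrilov and Bechhoefer showed that a Brownian particle driven slowly around a cycle of double-well potentials can absorb a finite amount of work, provided that the cycle is short compared with the barrier crossing time. We prove that irreversibility can persist with no upper limit on the cycle time. We construct fixed cycles of polynomial potentials, quartic in the simplest case, in which a second well enters from infinity. Each potential in the cycle is confining and has a finite relaxation time, and the particle returns to its initial equilibrium state. As the cycle time tends to infinity, the work vanishes if the second well is shallower than the first. If the depths are equal, it tends to a positive constant, $kT\ln 2$ for a quartic. If the second well is deeper, the work diverges as the logarithm of the cycle time. In that case, we find its mean up to a vanishing error and show that its fluctuations follow a Gumbel law. Conversely, a polynomial protocol is reversible in the slow limit whenever its equilibrium states trace a path of finite length, however long its relaxation times.
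}

\begin{document}
\maketitle

\section{Introduction}
Colloidal particles in controllable potentials have brought many of the idealized processes of thermodynamics into the laboratory \cite{sekimoto10,berut12,jun14,roldan14}. The interpretation of these experiments rests on the quasistatic limit. When a transformation is stretched over a long time $\tau$, the work is expected to approach the change in free energy, with a mean excess of order $1/\tau$ \cite{sekimoto97,speck04,sivak12}. A slow enough cycle should then cost nothing.

Gavrilov and Bechhoefer found a cycle that behaves differently \cite{gavrilov16}. They stretched one side of a double well by a factor $\eta$, lowered the barrier, and then restored the potential. The mean work extrapolated to $kT\ln[(1+\eta)/(2\sqrt\eta)]$, in agreement with a relative-entropy formula \cite{kawai07,roldan14}. As they stressed, the cycle must be short compared with the barrier crossing time. For any given barrier, their value is therefore a plateau, beyond which the work falls to zero.

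Other departures from quasistatic behavior give up one of its premises. The system is macroscopic and has a first-order transition \cite{wu24}, or it is isolated from a bath \cite{burkle19,banerjee26}, or its Boltzmann distribution fails to be normalizable \cite{streissnig21,kim26}. We know of no earlier example in which one particle, in contact with a bath and able to equilibrate in every potential that it meets, dissipates work under a fixed protocol as $\tau\to\infty$. Here, we construct such cycles and calculate the work they require.

To see the mechanism, consider an ideal gas in a chamber held at fixed temperature. An empty chamber, $\eta$ times as large, is brought in from far away and joined to the first by a leak that widens as it approaches. The gas expands freely, and pushing it back costs $kT\ln(1+\eta)$ per molecule. Now suppose that the empty chamber rises from far below. In a slower process, the gas leaks at an earlier stage, falls farther, and must be lifted farther. Going more slowly then costs \textit{more}.

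In this paper, we show that varying two coefficients of a quartic potential produces both effects. The results are analytical.

\section{Langevin dynamics}
We set $kT$ and the diffusion constant to one and let $s=t/\tau$ label the progress of the protocol. The position obeys
\begin{equation}
 dX=-\partial_xU(X,s)\,dt+\sqrt2\,dB_t\,,
\end{equation}
where $B_t$ is a Brownian motion. The generator is $L=\partial_x^2-(\partial_xU)\partial_x$. Writing $X_s$ for the position at time $s\tau$, the work is \cite{sekimoto10}
\begin{equation}
 W_{[s_1,s_2]}=\int_{s_1}^{s_2}\partial_sU(X_s,s)\,ds\,,
\end{equation}
and $W$ is the work for the whole protocol. The equilibrium density $\pi_s=e^{F(s)-U(x,s)}$ defines the free energy $F(s)$. The particle starts in $\pi_0$.

We call $U$ a \textit{polynomial protocol} if
\begin{itemize}
\item it is continuous and is a polynomial in $x$ and $s$ on each of finitely many stages;
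\item $U\to+\infty$ as $|x|\to\infty$, for every $s$;
\item $x\,\partial_xU\ge-K(1+x^2)$ for some constant $K$.
\end{itemize}
The second condition gives each potential a unique equilibrium state and a finite relaxation time. The third keeps the particle from reaching infinity and keeps its moments finite.

\section{Cyclic potential}
Let $V(y)=y^2+O(y^3)$ be a confining polynomial with exactly three critical points, all nondegenerate. They are a \textit{near} well at $y_0=0$, a barrier at $y_b>0$, and a \textit{far} well at $y_1>y_b$. We define
\begin{align}
 E_b&=V(y_b)\,, & \Delta&=-V(y_1)\,,\nonumber\\
 \eta&=\sqrt{2/V''(y_1)}\,, & \nu&=\frac{\sqrt{2|V''(y_b)|}}{2\pi}\,.
\end{align}
Thus $\Delta$ is the depth of the far well and $\eta$ is its width, both relative to the near well. The cycle has two stages, each lasting a time $\tau$:
\begin{equation}
 U(x,s)=\begin{cases} s^{-2}V(sx) & 0\le s\le1\,,\\
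 (2-s)V(x)+(s-1)x^2 & 1\le s\le2\,.\end{cases}
 \label{eq:cycle}
\end{equation}
This is a polynomial protocol, since $V(y)/y^2$ is a polynomial and $V'(y)/y$ is bounded below. It starts and ends at $U=x^2$ and does not depend on $\tau$.

The simplest choice is $V=y^2-2y^3+cy^4$, with $0<c<9/8$. The first stage is then
\begin{equation}
 U=x^2-2s\,x^3+c\,s^2x^4\,,
 \label{eq:quartic}
\end{equation}
and $\Delta$ has the sign of $1-c$. In the plane of the cubic and quartic coefficients, the cycle goes out along a parabola and returns along the chord.

\section{Infinitely slow limit}
We hold $V$ fixed and let $\tau\to\infty$. During the first stage, the far well lies at $x=y_1/s$ and has energy $-\Delta/s^2$. Relaxation within either well takes a time of order one, and the Kramers time to leave the near well is about $\nu^{-1}e^{E_b/s^2}$ \cite{kramers40}. This time is unbounded as $s\to0^+$, although at $s=0$ there is no barrier at all. At each point of the cycle, $\tau$ eventually exceeds every relaxation time.

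Although $U$ is smooth at $s=0$, the free energy need not be. Laplace's method, applied to each well, gives
\begin{equation}
 F(0)-F(s)=\ln\big(1+\eta\,e^{\Delta/s^2}\big)+O(s^2)\,.
 \label{eq:jump}
\end{equation}
For $\Delta\ge0$, the far well keeps a finite share of the Boltzmann weight as $s\to0^+$, and $F$ is discontinuous. A related instability is well known in quantum mechanics, where the potential (\ref{eq:quartic}) with $c=1$ is a standard example of asymptotic eigenvalue degeneracy \cite{harrell78,herbst78}.

\section{Results}
\textit{Result 1.} For the cycle (\ref{eq:cycle}), the final distribution approaches the initial one, with Wasserstein distance $O(1/\tau)$. As $\tau\to\infty$, the work obeys
\begin{align}
 &\av{|W|}\to0 && (\Delta<0)\,,\label{eq:shallow}\\
 &\av{|W-\ln(1+\eta)|}\to0 && (\Delta=0)\,,\label{eq:equal}\\
 &\av{W}=\alpha(\xi_\tau+\gamma)+\ln\eta+o(1) && (\Delta>0)\,.\label{eq:deep}
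\end{align}
Here $\alpha=\Delta/E_b$, $\gamma$ is Euler's constant, and
\begin{equation}
 \xi_\tau=\ln\tau-\tfrac32\ln\ln\tau+\ln\big(\tfrac12\nu\sqrt{E_b}\big)\,.
\end{equation}
For $\Delta>0$, the fluctuations follow a Gumbel law: for every real $z$,
\begin{equation}
 P\big[W\le\alpha(\xi_\tau+z)+\ln\eta\big]\to\exp(-e^{-z})\,.
 \label{eq:gumbel}
\end{equation}

The quartic cycle is thus reversible for $c>1$, costs $kT\ln2$ for $c=1$, and has a divergent cost for all $c<1$. For example, $c=27/32$ gives $E_b=40/729$ and $\Delta=8/27$, so that $\av{W}\sim\frac{27}{5}kT\ln\tau$.

The limit (\ref{eq:equal}) can take any positive value. For even $n$ and $0\le\theta<1$, the polynomial $V=[(1-\theta)y^2+\theta y^n-y]^2$ has $\Delta=0$ and $1/\eta=1+\theta(n-2)$. Replacing $V(y)$ by $\eta^2V(1-y)$ inverts $\eta$.

The second result shows what any such example must contain. Define the length of the path of equilibrium states by
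\begin{equation}
 \ell=\int ds\int dx\,|\partial_s\pi_s(x)|\,,
\end{equation}
omitting the finitely many times at which the derivative does not exist. By the Cauchy--Schwarz inequality, $\ell$ is at most the thermodynamic length of ref.~\cite{crooks07}.

\textit{Result 2.} For any polynomial protocol with $\ell<\infty$, the work converges in probability to the change in free energy as $\tau\to\infty$. No uniform bound on the relaxation times is needed.

\section{Analysis}
We split the cycle at $s_0=1/\ln\tau$ and at a small $\delta$, letting $\tau\to\infty$ first and $\delta\to0$ afterwards. The positive constants $C$ and $\kappa$ may change from line to line. They never depend on $\tau$, and in estimates for $s\le\delta$, they do not depend on $\delta$.

\subsection{Regular intervals}
We use the standard method of averaging by a Poisson equation \cite{pardoux01}. Suppose that $\partial_sU=Lg+r$ on $[s_1,s_2]$. By It\^o's formula,
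\begin{equation*}
 \tau\!\int\! Lg\,ds=g\big|_{s_1}^{s_2}-\int\!\partial_sg\,ds-\sqrt2\int\!\partial_xg\,dB_t\,.
\end{equation*}
For $\tau\ge1$, the It\^o isometry then gives
\begin{multline}
 \Big\langle\Big|W_{[s_1,s_2]}-\int_{s_1}^{s_2}r(X_s,s)\,ds\Big|\Big\rangle\\
 \le\frac{C}{\sqrt\tau}\sup_s\av{g^2+(\partial_xg)^2+(\partial_sg)^2}^{1/2}.
 \label{eq:poisson}
\end{multline}

Call a closed interval within one stage \textit{regular} if $x\,\partial_xU\ge\kappa x^2$ for $|x|\ge R$, with the same $\kappa,R>0$ throughout. On such an interval, take $r=F'(s)$, $g(0,s)=0$, and
\begin{equation*}
 \partial_xg=-\int_x^{\infty}e^{U(x,s)-U(u,s)}\,[\partial_sU(u,s)-F'(s)]\,du\,.
\end{equation*}
The upper limit may be replaced by $-\infty$, because $F'$ is the equilibrium mean of $\partial_sU$. For $u\ge x\ge R$, we have $U(u,s)-U(x,s)\ge\kappa R(u-x)$, and similarly on the left. Hence $g$, $\partial_xg$ and $\partial_sg$ are bounded by a polynomial in $x$ whose degree depends only on that of $U$. Also, $Lx^{2n}\le C-\kappa x^{2n}$, so moments that are bounded at $s_1$ stay bounded. If a high enough moment of $X_{s_1}$ is bounded uniformly in $\tau$, eq.~(\ref{eq:poisson}) gives
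\begin{equation}
 \av{|W_{[s_1,s_2]}-F(s_2)+F(s_1)|}\to0\,.
 \label{eq:regular}
\end{equation}
This is the usual quasistatic limit. The intervals $[\delta,1]$ and $[1,2]$ of our cycle are regular, since $yV'(y)\ge y^2$ for large $|y|$.

\subsection{Early times}
Fix $0<a<\frac12\min(y_b,y_1-y_b)$ such that $yV'\ge y^2$ for $|y|\le a$. For $s\le s_0$ and $|x|\le a\ln\tau$, we then have $x\,\partial_xU\ge x^2$. In this region, $\Psi=e^{x^2/4}$ satisfies
\begin{equation}
 L\Psi\le\big(\tfrac12-\tfrac14x^2\big)\Psi\le C-\Psi\,.
 \label{eq:psi}
\end{equation}
Let $T$ be the first time that $|X|\ge a\ln\tau$. Since $\av{\Psi(X_0)}$ is finite, stopping $e^t\Psi$ and $\Psi$ at $T$ gives, for $t\le s_0\tau$,
\begin{equation*}
 \av{\Psi\,\ind_{t<T}}\le C\,,\quad P(T\le t)\le C\tau\,e^{-(a\ln\tau)^2/4}\,.
\end{equation*}
The probability is smaller than any power of $1/\tau$.

A crude bound controls the paths that do escape. For $t\le1$, the moments are bounded, because $x\,\partial_xU\ge-K(1+x^2)$. For $t\ge1$, we have $s\ge1/\tau$, so $x\,\partial_xU\ge x^2$ whenever $|x|\ge C\tau$. Then $Lx^{2n}\le C\tau^{2n}-\kappa x^{2n}$, and $\av{X^{2n}}\le C\tau^{2n}$ for every $n$. Applying the Cauchy--Schwarz inequality on the event $T\le t$, we obtain
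\begin{equation}
 \sup_{s\le s_0}\av{X_s^{2n}}\le C\,,\qquad \av{|W_{[0,s_0]}|}\le Cs_0\to0\,.
 \label{eq:early}
\end{equation}

\subsection{Localization in the wells}
For $s_0\le s\le\delta$, we use the coordinate $y=sx$, in which $L=s^2\partial_y^2-V'\partial_y$. Let $Y=sX_s$, and let $d(y)=\min(|y|,|y-y_1|)$ be the distance to the closer minimum.

Choose a smooth function $f$ equal to $d^2$ for $y\le a$ and for $y\ge y_1-a$, such that $f'$ has the sign of $V'$ everywhere and $f''(y_b)<0$. Then $f$ lies between two positive multiples of $d^2$, and $f''$ and $f'^2/f$ are bounded. For $n\ge2$,
\begin{equation*}
 Lf^n=nf^{n-1}\big[s^2f''+(n-1)s^2f'^2/f-V'f'\big]\,.
\end{equation*}
In a small neighborhood of $y_b$, we have $f''\le-\kappa$ and $V'f'\ge\kappa f'^2$, so the bracket is at most $-\kappa s^2$ for small $s$. Elsewhere, $V'f'\ge\kappa f$, and the bracket is at most $Cs^2-\kappa f$. Using Young's inequality in the second case, we find in both
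\begin{equation*}
 Lf^n\le Cs^{2n}-\kappa s^2f^n\,.
\end{equation*}

The time derivative of $f^n$ at fixed $x$ is $(\tau s)^{-1}y\,\partial_yf^n$, whose size is at most $C(\tau s)^{-1}(1+f^n)$. Because $\tau s_0^{2n+1}\to\infty$, this term only changes the constants. Thus $d\av{f^n}/dt\le Cs^{2n}-\kappa s^2\av{f^n}$. At $s_0$, we have $\av{f^n}\le Cs_0^{2n}$, by eq.~(\ref{eq:early}) and $f\le Cy^2$. Since $s$ increases with time, it follows that
\begin{equation}
 \av{d(Y)^{2n}}\le Cs^{2n-2}\qquad(s_0\le s\le\delta)\,.
 \label{eq:local}
\end{equation}
We need only finitely many $n$ and take $\delta$ small enough for all of them. In particular,
\begin{equation}
 \av{d(Y)}\le C\sqrt s\,,\quad \av{(1+|Y|)^{\deg V}\ind_{d>a}}\le Cs^{13}.
 \label{eq:tails}
\end{equation}
Equation~(\ref{eq:local}) also supplies the moments needed to apply eq.~(\ref{eq:regular}) from $s=\delta$ onwards.

\subsection{Work and well occupation}
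Let $\chi_s=1$ if $Y>y_b$, and let $\chi_s=0$ otherwise. During the first stage, $\partial_sU=(yV'-2V)/s^3$. Choose a smooth, compactly supported $h$ with
\begin{equation*}
 h(y)=\frac{2[V(y)-V(y_i)]}{V'(y)}-y\qquad(|y-y_i|\le a)
\end{equation*}
for $i=0,1$. The minima are nondegenerate, so this expression is smooth, and $h'(y_i)=0$. Taking $g=s^{-3}\int_0^yh$, we find
\begin{equation*}
 r=\partial_sU-Lg=\frac{2\Delta}{s^3}\chi-\frac{h'(y)}{s}\qquad(d\le a)\,.
\end{equation*}
For $d>a$, we have $|r|\le Cs^{-3}(1+|y|)^{\deg V}$. By eq.~(\ref{eq:tails}),
\begin{equation*}
 \av{|r-2\Delta\chi/s^3|}\le C/\sqrt s\,.
\end{equation*}
On $[s_0,\delta]$, the function $g$ and its first derivatives are bounded by $C(\ln\tau)^4$, so the right side of eq.~(\ref{eq:poisson}) tends to zero.

We now add the three parts of the cycle, using eqs.~(\ref{eq:jump}), (\ref{eq:regular}) and (\ref{eq:early}) and $F(2)=F(0)$. The result is
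\begin{equation}
 W=\int_{s_0}^{\delta}\frac{2\Delta}{s^3}\chi_s\,ds+\ln\big(1+\eta e^{\Delta/\delta^2}\big)+\epsilon\,,
 \label{eq:split}
\end{equation}
where $\limsup_{\tau\to\infty}\av{|\epsilon|}\le C\sqrt\delta$. For $\Delta=0$, letting $\delta\to0$ proves eq.~(\ref{eq:equal}).

\subsection{Barrier crossing}
For $\Delta\ne0$, we need the statistics of $\chi_s$. We obtain a two-state rate equation, with an error bound, from the classical first-passage integrals. Let $Z_0$ and $Z_1$ be the integrals of $e^{-V/s^2}$ over $y<y_b$ and $y>y_b$. Define
\begin{equation*}
 m(y)=e^{V(y)/s^2}\times\begin{cases}
 Z_0^{-1}\int_{-\infty}^ye^{-V(u)/s^2}du & y\le y_b\,,\\[2pt]
 Z_1^{-1}\int_y^{\infty}e^{-V(u)/s^2}du & y\ge y_b\,,\end{cases}
\end{equation*}
and set $\phi(y)=I^{-1}\int_0^ym$, with $I=\int_0^{y_1}m$. Since $m$ is continuous, $\phi$ is $C^1$ and piecewise $C^2$, which suffices for It\^o's formula. Differentiating gives
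\begin{equation}
 L\phi=k_0(1-\chi)-k_1\chi\,,\qquad k_i=\frac{s^2}{IZ_i}\,.
 \label{eq:Lphi}
\end{equation}
As $s\to0$, Laplace's method gives $Z_0\sim s\sqrt\pi$, $Z_1\sim\eta e^{\Delta/s^2}Z_0$, and $I\sim s\sqrt{2\pi/|V''(y_b)|}\,e^{E_b/s^2}$. We recover the Kramers rates,
\begin{equation}
 k_0\sim\nu e^{-E_b/s^2}\,,\qquad k_1/k_0\sim\eta^{-1}e^{-\Delta/s^2}\,.
 \label{eq:rates}
\end{equation}

Next, we show that $\phi$ is close to $\chi$. Let $V^*(y)$ be the value of $V$ at the point of $[0,y_1]$ closest to $y$. Then
\begin{equation*}
 m\le Cs^{-1}e^{V^*/s^2},\qquad|\partial_sm|\le Cs^{-4}e^{V^*/s^2}.
\end{equation*}
Inside $[0,y_1]$, the first bound follows from $m\le e^{V/s^2}$. Outside, it follows from the estimates of $Z_i$, because the outward integral of $e^{-[V(u)-V(y)]/s^2}$ is bounded uniformly in $y$ and $s\le1$. For the second bound, differentiate at fixed $y$ and use $ve^{-v/s^2}\le s^2e^{-v/2}$ for $v\ge0$. Together with $I\ge\kappa se^{E_b/s^2}$, these bounds give
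\begin{equation*}
 m/I+|\partial_s(m/I)|\le Cs^{-7}e^{(V^*-E_b)/s^2}\,.
\end{equation*}
Now $\phi(0)=0$ and $\phi(y_1)=1$ for all $s$, so we may integrate from the closer minimum. Let $\dot\phi=\partial_s\phi|_y+(y/s)\partial_y\phi$ be the derivative at fixed $x$. Both $\phi-\chi$ and $\dot\phi$ are $O(e^{-\kappa/s^2})$ for $d\le a$, and both are at most $Cs^{-7}(1+|y|)$ in size everywhere. By eq.~(\ref{eq:tails}),
\begin{equation}
 \av{|\phi-\chi|}+\av{|\dot\phi|}\le Cs^6\,.
 \label{eq:close}
\end{equation}
Equation~(\ref{eq:early}) also gives $P(\chi_{s_0}=1)=O(s_0^6)$.

If $\Delta<0$, then $k_0\le Cs^6k_1$, and eqs.~(\ref{eq:Lphi}) and (\ref{eq:close}) imply
\begin{equation*}
 \frac{d\av{\phi}}{ds}=-\tau k_1\av{\phi}+O\big((1+\tau k_1)s^6\big)\,.
\end{equation*}
The solution is $O(s^6)$, uniformly in $\tau$, because the kernel $\tau k_1(s')\exp(-\tau\int_{s'}^sk_1)$ has integral at most one. The first term in eq.~(\ref{eq:split}) then has mean absolute value $O(\delta^4)$. The second vanishes as $\delta\to0$, which proves eq.~(\ref{eq:shallow}).

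If $\Delta>0$, then $k_1\le Cs^6k_0$. Let $A$ be any event determined by the path up to a time $s_1\ge s_0$. For $s_1\le s\le\delta$, the quantity $q=\av{\ind_A(1-\phi)}$ obeys
\begin{equation*}
 \frac{dq}{ds}=-\tau k_0q+O\big((1+\tau k_0)s^6\big)\,.
\end{equation*}
As before, $q(s)=q(s_1)e^{H(s_1)-H(s)}+O(s^6)$, where $H(s)=\tau\int_{s_0}^sk_0$. First take $s_1=s_0$, with $A$ the certain event, and then take $A=\{\chi_{s_1}=1\}$. We find
\begin{align}
 P(\chi_s=0)&=e^{-H(s)}+O(s^6)\,,\label{eq:survive}\\
 P(\chi_{s_1}=1,\ \chi_s=0)&=O(s^6)\,.\label{eq:noreturn}
\end{align}

\subsection{Divergent work}
For $\Delta>0$, we relabel time by $z=E_b/s^2-\xi_\tau$. The times $\delta$ and $s_0$ become $z_\delta=E_b/\delta^2-\xi_\tau\to-\infty$ and $z_0=E_b(\ln\tau)^2-\xi_\tau\to\infty$. After absorbing a term $O(e^{-\Delta/\delta^2})$ into $\epsilon$, eq.~(\ref{eq:split}) reads
\begin{equation}
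 W=\alpha(\xi_\tau+G)+\ln\eta+\epsilon\,,
\end{equation}
where, for any $z$ between $z_\delta$ and $z_0$,
\begin{equation}
 G=z+\int_z^{z_0}\chi\,dz'-\int_{z_\delta}^z(1-\chi)\,dz'\,.
 \label{eq:G}
\end{equation}
By eq.~(\ref{eq:rates}) and the definition of $\xi_\tau$,
\begin{equation*}
 H=\int_z^{z_0}\rho\,\Big(\frac{\ln\tau}{\xi_\tau+z'}\Big)^{3/2}e^{-z'}dz'\,,
\end{equation*}
where $\rho=k_0e^{E_b/s^2}/\nu$ tends to one as $s\to0$. Hence $H\to e^{-z}$ at fixed $z$. Moreover, $H\le Ce^{-z}$ for $z\ge0$, and $H\ge\kappa e^{-z}$ for $z_\delta\le z\le0$. We set $z=0$ in eq.~(\ref{eq:G}), average using eq.~(\ref{eq:survive}), and apply dominated convergence. Up to errors $O(\delta^4)+o(1)$,
\begin{equation*}
 \av{G}=\int_0^\infty\!\big(1-e^{-e^{-z}}\big)dz-\int_{-\infty}^0\!e^{-e^{-z}}dz=\gamma\,.
\end{equation*}
Letting $\delta\to0$ proves eq.~(\ref{eq:deep}).

For the distribution, fix $z$ and let $s_z$ be the corresponding time. We apply eq.~(\ref{eq:noreturn}) twice. Restricted to the event $\chi_{s_z}=0$, the first integral in eq.~(\ref{eq:G}) has mean at most $Cs_z^6z_0=O(1/\ln\tau)$. Restricted to $\chi_{s_z}=1$, the second has mean $O(\delta^4)$. Apart from errors that vanish in mean, $G\le z$ on the first event and $G\ge z$ on the second. The first event has limiting probability $\exp(-e^{-z})$. This function is continuous, so eq.~(\ref{eq:gumbel}) follows from Markov's inequality.

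\subsection{Return to equilibrium}
During the second stage, let $\tilde X$ be a particle in equilibrium in the fixed potential $x^2$, driven by the same noise as $X$. Then
\begin{equation*}
 \frac{d}{dt}(X-\tilde X)=-2(X-\tilde X)-(2-s)[V'(X)-2X]\,.
\end{equation*}
The required moments are bounded on this regular interval. At $s=2$, therefore,
\begin{equation*}
 \av{|X-\tilde X|}\le Ce^{-2\tau}+\frac C\tau\int_0^\infty te^{-2t}dt=O(1/\tau)\,.
\end{equation*}
This completes the proof of Result 1.

\subsection{Protocols of finite length}
To prove Result 2, note that the leading coefficient in $x$ has finitely many zeros on each stage. We call these times singular. Any closed interval within a stage that avoids them is regular.

If $\ell<\infty$, then $\pi_s$ has one-sided limits in $L^1$ at each singular time. These limits are normalized and proportional to $e^{-U}$, so $F$ is continuous. Integrating $\partial_s\pi_s=(F'-\partial_sU)\pi_s$ over $|x|\le1$ then shows that $F'$ is integrable. The dissipated work $w(s)=W_{[0,s]}-F(s)+F(0)$ is thus the integral of $-\partial_s\ln\pi_s$ along the trajectory.

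We use the identity of Hummer and Szabo \cite{hummer01}: for an equilibrium start and any function $\psi\ge0$,
\begin{equation}
 \av{e^{-w(s)}\psi(X_s)}=\int\psi\,\pi_s\,dx\,.
 \label{eq:HS}
\end{equation}
Let $M(s)=\limsup_{\tau\to\infty}\av{\min(|w(s)|,1)}$. For $s_1<s_2$, let $A$ be the event $|w(s_1)|<1$. Then
\begin{multline}
 M(s_2)-M(s_1)\\
 \le\limsup_{\tau\to\infty}\av{\ind_A\min(|w(s_2)-w(s_1)|,1)}\,.
 \label{eq:M}
\end{multline}
By eq.~(\ref{eq:HS}), the density of $X_{s_1}$ restricted to $A$ is at most $e\pi_{s_1}$. On a regular interval, the right side of eq.~(\ref{eq:M}) therefore vanishes, by the Markov property and eq.~(\ref{eq:regular}).

On an arbitrary interval, let $J(s)$ be the integral of $|\partial_s\ln\pi_s|$ along the trajectory from $s_1$ to $s$. On $A$, we have $w(s)<2$ while $J(s)<1$. Equation~(\ref{eq:HS}) gives
\begin{align*}
 \av{\ind_A\min(J(s_2),1)}&=\int_{s_1}^{s_2}\av{\ind_A\ind_{J<1}|\partial_s\ln\pi_s|}\,ds\\
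 &\le e^2\int_{s_1}^{s_2}ds\int dx\,|\partial_s\pi_s|\,.
\end{align*}
Since $|w(s_2)-w(s_1)|\le J(s_2)$, the increase of $M$ is at most $e^2$ times the length traveled. We cover the singular times by intervals along which that length is arbitrarily small. Because $M(0)=0$, we conclude that $M$ vanishes identically, which proves Result 2.

\section{Discussion}
For $\Delta=0$, the work equals the jump in free energy at $s=0$. The far well lowers $F$ as soon as $s>0$, but the particle cannot yet reach it, and the decrease is never collected as work. Increasing $\tau$ moves the ensuing free expansion closer to the start of the cycle without reducing its cost.

For $\Delta>0$, the particle crosses when the barrier $E_b/s^2$ has dropped to about $\ln\tau$. It then falls through an energy $\Delta/s^2\approx\alpha\ln\tau$, which the protocol must repay. Logarithmic shifts and double-exponential statistics are familiar from escape over a ramped barrier \cite{kurkijarvi72,evans97}. With a bounded barrier, they hold over a limited range of rates. Here they govern the work at all sufficiently slow rates.

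As in ref.~\cite{gavrilov16}, we can compare the forward cycle with its time reverse. For a cycle, the Crooks relation states that $\av{\psi(-W)}_{\rm back}=\av{e^{-W}\psi(W)}$ when both directions start in equilibrium \cite{crooks99}. Take $\Delta=0$ and let $\psi$ be continuous, with compact support. By eq.~(\ref{eq:equal}), the right side tends to $\psi(\ln(1+\eta))/(1+\eta)$. The same relation gives $P_{\rm back}(W<-v)\le e^{-v}$. In the limit, the backward cycle therefore extracts work $\ln(1+\eta)$ with probability $1/(1+\eta)$ and otherwise requires unbounded work. Correspondingly, $\av{e^{-W}}=1$ for every finite $\tau$, whereas the limiting forward law gives $1/(1+\eta)$. Such a deficit is the signature of absolute irreversibility \cite{murashita14}. Here it arises from an equilibrium density that is positive everywhere.

The harmonic starting point is not essential. We can start from a symmetric quartic double well, as in ref.~\cite{gavrilov16}, interpolate linearly to $x^2$, run the cycle, and interpolate back. The added stages are regular, and their works cancel in the limit. On the first of them, $L\Psi\le C-\Psi$ holds for all $x$. Hence $\av{\Psi}$ stays bounded, which is the only property of the initial state used to prove eqs.~(\ref{eq:shallow})--(\ref{eq:gumbel}).

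Result 2 is a counterpart, for the work, of adiabatic theorems that need no spectral gap \cite{avron99,avron12}. Its hypothesis resembles the summability condition used for inhomogeneous Markov chains \cite{isaacson76}. It shows that our irreversible cycles must have $\ell=\infty$. An unbounded crossing time is not enough, as the reversible case $\Delta<0$ confirms. Within the family (\ref{eq:cycle}), reversibility is equivalent to continuity of $F$. We have not determined whether this equivalence holds for all polynomial protocols.

The strict limit does use unbounded distances and barriers, and a real trap could follow these laws only over a finite range of cycle times. The demands grow slowly, however. At the typical crossing time for $\Delta>0$, the barrier is about $kT\ln\tau$, and the wells are separated by about $y_1\sqrt{\ln\tau/E_b}$.

\section{Conclusions}
An isothermal cycle can remain irreversible in the limit of infinite duration, even though the particle can equilibrate in each of its potentials. For equally deep wells, the work tends to a constant that can take any positive value. When the entering well is deeper, it grows without bound as the cycle is slowed. Both behaviors already occur for quartic potentials. Smoothness of the potential and slowness of the driving therefore do not guarantee reversibility. For polynomial protocols, a sufficient further condition is that the equilibrium state itself travel a finite distance.

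\end{document}
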